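\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}
\numberwithin{equation}{section}

\title{The subelliptic heat kernel on Sasakian manifolds: Exact Li-Yau inequalities, Factorization and Optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On Sasakian manifolds with non-negative Ricci curvature, we prove a Li-Yau inequality that is an identity for the heat kernel of the Heisenberg group. A three-dimensional, positively curved version is an identity for the heat kernel of $\mathbf{SU}(2)$. We deduce that L\'evy's area law is a convolution factor of the heat kernel, and we obtain in dimension three the Li-Yau inequality with the optimal time constant.
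\end{abstract}

\tableofcontents

\section{Introduction}

This paper makes precise the sense in which the Heisenberg group and $\mathbf{SU}(2)$ are model spaces for the subelliptic heat equation. For Euclidean space, that role is expressed by the inequality of Li and Yau \cite{LY}: a positive solution of the heat equation on a complete $N$-dimensional manifold with non-negative Ricci curvature satisfies
\[
|\nabla \ln u|^2\le \partial_t\ln u+\frac{N}{2t}.
\]
This inequality is an identity for the Gauss kernel, it detects the curvature, and its constant is the true on-diagonal exponent. Baudoin and Bonnefont \cite{BB} put forward $\mathbf{SU}(2)$ as the positively curved subelliptic model, and argued that gradient estimates should carry curvature information in that setting too.

\

Subelliptic Li-Yau inequalities go back to Cao and Yau \cite{CY}. On $\mathbf{SU}(2)$ and on the Heisenberg group, the inequalities of \cite{BB} and \cite{BBBQ} give
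\begin{equation}\label{form}
\partial_t\ln u\ge A\,\Gamma(\ln u)+Bt(Z\ln u)^2-\frac{C}{t},
\end{equation}
where $\Gamma$ is the squared horizontal gradient and $Z$ is the Reeb field. Bakry, Baudoin, Bonnefont and Qian \cite{BBBQ} point out that the natural value is $C=2$, half the homogeneous dimension, and that their method always produces a larger one. Baudoin and Garofalo \cite{BG} extended (\ref{form}) to Sasakian manifolds of dimension $2n+1$ with non-negative Ricci curvature. Their constant is $C=n+3$, whereas half the homogeneous dimension is $n+1$ (see also \cite{Lee}). Recently Baudoin and Yang \cite{BY} obtained Li-Yau inequalities and $L^1$ gradient bounds for general H\"ormander operators, with non-sharp constants. None of these inequalities is an identity on a model space.

\

We show that an exact inequality does exist, provided one allows complex translations along the Reeb flow. Set $S_t=\sin(2tZ)/Z$ and $C_t=\cos(2tZ)$, and let $J$ be the complex structure. On every complete Sasakian manifold with $\Ric\ge0$ we prove
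\begin{equation}\label{LY}
\left|S_t\,e^{2tJZ}\nabla u\right|^2\le u\left(S_t^2\,\partial_tu+2nS_tC_tu\right).
\end{equation}
When $Zu=0$ this is the classical inequality. It is an identity for the Heisenberg kernel, equality at a single point forces flatness, and on compact manifolds it is equivalent to $\Ric\ge 0$. In dimension three there is a version under $\Ric\ge4$, which is an identity on $\mathbf{SU}(2)$.

Although (\ref{LY}) is nonlocal, it has sharp local consequences. The main one is that (\ref{form}) holds with $C=2$, and universal $A,B>0$, on every complete Sasakian three-manifold with $\Ric\ge0$. Another is probabilistic. On a complete non-compact oriented surface with non-negative curvature, the area swept by a Brownian bridge is, in law, L\'evy's area of a planar Brownian loop plus an independent variable. We also prove that $t^{n+1}P_tf$ is non-decreasing for $f\ge0$ in dimensions three and five. We have not been able to prove this last property in dimension seven and higher.

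Several ingredients have known ancestors. Complex vertical translations appear in \cite{BBBC} and in Section 4.4 of \cite{BB}, in the commutation of the complex gradient with the semigroup. Identities with a completed square, such as (\ref{square}) below, are familiar from the work of Hamilton and Perelman (see \cite{Ni} for the heat equation). The stochastic representation in Section 3.3 is in the spirit of \cite{Bis} and \cite{AT}. The connection of Section 3.4 is the classical one used to characterize the sphere \cite{Gal}.

\

After the preliminaries, the paper falls into two parts. Section 3 proves the exact inequalities and examines their equality cases. Section 4 draws from them the optimal bounds for the heat kernel.

\section{Preliminaries on Sasakian manifolds}

Throughout, $\M$ is a complete connected Sasakian manifold of dimension $2n+1$, with horizontal bundle $\Hc$, complex structure $J$ and Reeb field $Z$. As in \cite{BB}, we normalize so that for horizontal $U,V$ the vertical part of $[U,V]$ is $2\langle JU,V\rangle Z$. The flow $\phi_z$ of $Z$ preserves the whole structure, and its local quotients are K\"ahler.

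The Tanaka-Webster connection $\nabla$ on $\Hc$ is the pull-back of the Levi-Civita connection of these quotients. We write $R$ and $\Ric$ for its curvature and Ricci tensors. Both $\nabla$ and $\Ric$ commute with $J$. The operator $\nabla_Z$ is the Lie derivative and is simply written $Z$. Without a subscript, $\nabla$ denotes differentiation in horizontal directions. Its trace on vector fields is $\dv$, and $\Gamma(f)=|\nabla f|^2$. The sublaplacian $\Lc$ is the horizontal trace of $\nabla^2$, acting on functions and on horizontal vector fields. Finally, $P_t=e^{t\Lc}$ has the kernel $p_t(x,y)$.

The Heisenberg group $\mathbb{H}^n$ has $R=0$, and $\mathbf{SU}(2)$ has $n=1$, $\Ric=4$.

\begin{lemma}\label{commutation}
For smooth functions $\alpha,\beta$ of $(t,x)$, the vector field $\sigma=\nabla\alpha+J\nabla\beta$ satisfies
\begin{align*}
\dv\sigma&=\Lc\alpha-2nZ\beta,\\
(\partial_t-\Lc+\Ric)\sigma&=\nabla\big((\partial_t-\Lc)\alpha+4Z\beta\big)+J\nabla\big((\partial_t-\Lc)\beta-4Z\alpha\big).
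\end{align*}
\end{lemma}

\begin{proof}
For horizontal $U,V,b$, the Ricci identities read
\begin{align}
\nabla^2_{U,V}f-\nabla^2_{V,U}f&=2\langle JU,V\rangle Zf,\nonumber\\
\nabla^2_{U,V}b-\nabla^2_{V,U}b&=R(U,V)b+2\langle JU,V\rangle Zb.\label{ricci}
\end{align}
The first gives $\dv J\nabla f=-2nZf$. Using each of them once to commute three derivatives of $f$, we get
\[
\Lc\nabla f=\nabla\Lc f+\Ric\,\nabla f+4J\nabla Zf.
\]
Apply this to $\alpha$ and to $\beta$.
\end{proof}

We shall use the following results of \cite{BG}. If $\Ric$ is bounded below, then $P_t1=1$, and $\Gamma(P_tg)$ is bounded on $[0,T]\times\M$ for $g\in C_0^\infty(\M)$. If $\Ric$ has a positive lower bound, then $\M$ is compact. If $\Ric\ge0$, then the heat kernel and the functions $u=P_tf$, $f\ge0$, satisfy
\begin{equation}\label{BGLY}
\frac{n}{n+3}\,\Gamma(\ln u)\le\partial_t\ln u+\frac{n+3}{t}.
\end{equation}

\

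We next give a meaning to functions of $Z$. For $\chi\in L^1(\mathbb{R})$, put
\[
\chi*g(x)=\int_{\mathbb{R}}\chi(z)g(\phi_{-z}x)\,dz .
\]
We call \textit{heat flow} a function $P_tf$ with $0\le f\in L^2$, $f\neq0$, or a kernel $p_t(\cdot,y)$. An \textit{admissible solution} is a function $u=\gamma*u_0$, where $u_0$ is a heat flow and $\gamma$ is a centered Gaussian density of arbitrary variance.

Let $a(\lambda)$ be a smooth function whose derivatives all grow at most exponentially. It acts on $u$ as a Fourier multiplier along the Reeb orbits: one replaces $\gamma$ by the Schwartz function with Fourier transform $a\hat\gamma$. In this calculus $Z$ has the symbol $i\lambda$, and we define
\[
S_t=\frac{\sin 2tZ}{Z}=\frac{\sinh 2t\lambda}{\lambda},\qquad C_t=\cos 2tZ=\cosh 2t\lambda .
\]
Thus
\begin{equation}\label{trig}
\partial_tS_t=2C_t,\qquad \partial_tC_t=-2Z^2S_t,\qquad C_t^2+Z^2S_t^2=1.
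\end{equation}
For $0<s<t$, the operators $S_t^{-1}$ and $S_sS_t^{-1}$ are the convolutions by the positive functions
\[
\nu_t(z)=\frac{\pi}{16t^2\cosh^2(\pi z/4t)},\qquad
\kappa_{s,t}(z)=\frac{1}{4t}\,\frac{\sin(\pi s/t)}{\cosh(\pi z/2t)+\cos(\pi s/t)} .
\]
Their masses are $1/2t$ and $s/t$ respectively.

\begin{remark}\label{approx}
By hypoellipticity, each derivative of $(P_tf)\circ\phi_z=P_t(f\circ\phi_z)$ is bounded by a multiple of $\|f\|_2$, locally uniformly in $(t,x)$ and uniformly in $z$. So multipliers may be differentiated under the integral, and they commute with $\Lc$ and $\nabla$.

It also follows that our inequalities need only be proved for \textit{regular solutions}
\[
u=\gamma*P_t(\e+g),\qquad \e>0,\quad 0\le g\in C_0^\infty(\M).
\]
Indeed, we may then let $\e\to0$ and $g\to f$ in $L^2$. For the kernel, we take $f=p_\delta(\cdot,y)$ and let $\delta\to0$.
\end{remark}

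\section{Exact Li-Yau inequalities}

\subsection{The inequality under non-negative curvature}

To an admissible or regular solution $u$ we attach the vector field and the function
\[
m=S_te^{2tJZ}\nabla u:=\nabla(S_tC_tu)+J\nabla(ZS_t^2u),\qquad
E=S_t^2\,\partial_tu+2nS_tC_tu.
\]
By (\ref{trig}),
\begin{equation}\label{Ederiv}
\partial_t(S_t^nu)=S_t^{n-2}E .
\end{equation}
The choice of $m$ and $E$ is dictated by the next statement, in which $Z$ no longer appears.

\begin{proposition}\label{system}
We have
\begin{equation}\label{sys}
(\partial_t-\Lc+\Ric)m=2\nabla u,\qquad (\partial_t-\Lc)E=4\,\dv m+4nu .
\end{equation}
Consequently, if $b=m/u$, $H=E-|m|^2/u$ and $I$ is the identity of $\Hc$, then
\begin{equation}\label{square}
(\partial_t-\Lc)H=2u\left(|\nabla b+I|^2+\Ric(b,b)\right).
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{commutation} with $\alpha=S_tC_tu$ and $\beta=ZS_t^2u$. By (\ref{trig}),
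\[
(\partial_t-\Lc)\alpha+4Z\beta=(2C_t^2-2Z^2S_t^2+4Z^2S_t^2)u=2u,\qquad(\partial_t-\Lc)\beta=4Z\alpha .
\]
This is the first equation. Next, $\dv m=S_tC_t\Lc u-2nZ^2S_t^2u$, while
\[
(\partial_t-\Lc)E=4S_tC_t\Lc u+4n(1-2Z^2S_t^2)u .
\]
This is the second equation. Since $u$ solves the heat equation, the chain rule gives
\begin{equation}\label{chain}
(\partial_t-\Lc)\frac{|m|^2}{u}=2\langle b,(\partial_t-\Lc)m\rangle-2u|\nabla b|^2 .
\end{equation}
We insert (\ref{sys}) and use $\dv m=u\,\dv b+\langle b,\nabla u\rangle$. The terms in $\langle b,\nabla u\rangle$ cancel, and there remains
\[
(\partial_t-\Lc)H=2u\left(|\nabla b|^2+2\,\dv b+2n+\Ric(b,b)\right).
\]
\end{proof}

\begin{theorem}\label{main}
If $\Ric\ge0$, every admissible solution satisfies $|m|^2\le uE$, that is (\ref{LY}).
\end{theorem}

\begin{proof}
Let $u$ be regular, so that $u\ge\e$. The functions $P_tg$, $\Lc P_tg=P_t\Lc g$ and $|\nabla P_tg|$ are bounded on $[0,T]\times\M$. The kernels $S_tC_t\gamma$, $ZS_t^2\gamma$ and $S_t^2\gamma$ have $L^1$ norm $O(t)$. Hence $H$ is bounded on $[0,T]\times \M$ and tends to $0$ uniformly as $t\to0$.

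Let $(X_s)$ be the diffusion generated by $\Lc$, started at $x$. It does not explode. By (\ref{square}), $H(t-s,X_s)$ is a bounded local supermartingale, hence a supermartingale. Therefore $H(t,x)\ge0$, and Remark \ref{approx} concludes.
\end{proof}

\subsection{The case of equality}

\begin{proposition}\label{equality}
If $u$ is a Gaussian regularization of the heat kernel of $\mathbb{H}^n$, then (\ref{LY}) is an equality everywhere. Conversely, suppose that $\Ric\ge0$ and that equality holds at one point for one admissible solution. Then $R=0$, so that $\M$ is locally isomorphic to $\mathbb{H}^n$.
\end{proposition}

\begin{proof}
On $\mathbb{H}^n=\{(w,z)\in\mathbb{C}^n\times\mathbb{R}\}$ we have $\nabla=\nabla_w+(Jw)Z$. By Gaveau's formula \cite{Gav}, the Fourier transform in $z$ of the kernel issued from $0$ is
\begin{equation}\label{gaveau}
(2\pi S_t)^{-n}\exp\left(-\frac{C_t}{2S_t}|w|^2\right).
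\end{equation}
So $\nabla u=-S_t^{-1}(C_t-JZS_t)wu$. Since $m=S_t(C_t+JZS_t)\nabla u$, we get $m=-wu$. Since $\partial_t(C_t/S_t)=-2/S_t^2$, formula (\ref{Ederiv}) gives $E=|w|^2u$. Hence $H=0$.

Assume now that $H(t_0,x_0)=0$. The function $H$ is a non-negative supersolution, so Bony's strong maximum principle \cite{Bony} shows that $H=0$ on $(0,t_0]\times\M$. By (\ref{square}), at time $t_0$ we have $\nabla b=-I$ and $\Ric(b,b)=0$. Since $\Ric\ge0$, this implies $\Ric\,b=0$. The left side of (\ref{ricci}) vanishes, and contracting it gives $\Ric\,b+2JZb=0$. Thus $Zb=0$.

So $b$ descends to the local K\"ahler quotients, where its flow at time $s$ multiplies the metric by $e^{-2s}$. Along a forward orbit of $b$, $|R|^2$ is therefore multiplied by $e^{4s}$, while $|b|$ is multiplied by $e^{-s}$. The orbit has finite length. By completeness it exists for all $s\ge0$ and is relatively compact, so $|R|$ stays bounded on it. This forces $R=0$.
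\end{proof}

\subsection{From the inequality to the curvature}

\begin{proposition}\label{converse}
Let $\M$ be compact. If (\ref{LY}) holds for all admissible solutions, then $\Ric\ge0$.
\end{proposition}

\begin{proof}
For $a\in\Hc_x$, set $F(t,x,a)=E-2\langle a,m\rangle+|a|^2u$. By assumption $F\ge0$. Let $(X_s)$ be the diffusion generated by $\Lc$ and started at $x$, and let $\sqrt2B$ be its anti-development. In a parallel frame along $X$, we solve
\[
da_s=-\sqrt2\,dB_s-\Ric\,a_s\,ds,\qquad a_0=a.
\]
The generator of $(X_s,a_s)$ sends $F$ to
\[
\Lc F+4\,\dv m-4\langle a,\nabla u\rangle+4nu+2\,\Ric(a,m)-2\,\Ric(a,a)u.
\]
By (\ref{sys}) this equals $\partial_tF-2\,\Ric(a,a)u$. If $u=P_tf$ is regular, It\^o's formula therefore gives
\begin{equation}\label{FK}
F(t,x,a)=\mathbb{E}\left[f(X_t)W_t\right],\qquad W_t=|a_t|^2+2\int_0^t\Ric(a_s,a_s)\,ds .
\end{equation}
Letting the variance of $\gamma$ tend to $0$, we see that $\mathbb{E}[f(X_t)W_t]\ge0$ for all smooth $f\ge0$, hence for all bounded Borel $f\ge0$.

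Choose a flow box around $x$, and embed its quotient isometrically in a closed Riemannian manifold $N$ of dimension $2n$. We denote the objects on $N$ with a bar. On $N$, the system (\ref{sys}) is solved by $\bar m=2t\nabla\bar u$ and $\bar E=4t^2\partial_t\bar u+4nt\bar u$. So (\ref{FK}) holds on $N$ too.

Until $X$ leaves the box, $(X,W)$ projects onto $(\bar X,\bar W)$. For small $t$, the exit occurs before time $t$ with probability at most $e^{-2k/t}$, where $k>0$ does not depend on $a$. Moreover $W_t$ and $\bar W_t$ are bounded in $L^2$ for $t,|a|\le1$. Hence, for Borel $0\le\bar f\le1$ and small $t$,
\begin{equation}\label{local}
\int_N\bar f(y)\,\bar p_t(\bar x,y)\,Q_t(y)\,dy=\mathbb{E}\left[\bar f(\bar X_t)\bar W_t\right]\ge-Ke^{-k/t},
\end{equation}
where
\[
Q_t=4t^2\partial_t\ln\bar p_t+4nt-4t\langle a,\nabla_{\bar x}\ln\bar p_t\rangle+|a|^2.
\]
Write $y=\exp_{\bar x}v$. Near the diagonal we have the standard expansion, which may be differentiated,
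\[
\ln\bar p_t=-n\ln4\pi t-\frac{|v|^2}{4t}+\frac1{12}\Ric(v,v)+O(|v|^3)+O(t).
\]
On the ball of radius $t$ around $\exp_{\bar x}a$, it gives
\[
Q_t=\tfrac23\,t\,\Ric(a,a)+O(t|a|^3)+O(t^2).
\]
Suppose that $\Ric(a,a)<0$. We rescale $a$ so that it is small and $|a|^2<4k$, and take for $\bar f$ the indicator function of this ball. For small $t$, the left side of (\ref{local}) is then less than a negative multiple of $t^{n+1}e^{-|a|^2/4t}$. This contradicts (\ref{local}) as $t\to0$.
\end{proof}

\subsection{From the Heisenberg group to $\mathbf{SU}(2)$}

In this section $n=1$ and $\Ric\ge4$, so $\M$ is compact. The operators $\Lc$ and $Z$ have an orthonormal basis of joint eigenfunctions, with eigenvalues $-\Lambda$ and $i\lambda$. For an admissible or regular solution $u$, we define
\[
\begin{pmatrix}\xi\\ \alpha\\ \beta\end{pmatrix}=e^{t\mathcal{M}}\begin{pmatrix}u\\0\\0\end{pmatrix},\qquad
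\mathcal{M}=\begin{pmatrix}-8&-4\Lc&8Z\\ 4&0&-4Z\\ 0&4Z&0\end{pmatrix},\qquad\sigma=\nabla\alpha+J\nabla\beta .
\]
The eigenvalues of $\mathcal{M}$ are $0$ and $-4\pm4\sqrt{1-\Lc-Z^2}$.

Put $N=\sqrt{1+\Lambda+\lambda^2}$. Conjugating by $\mathrm{diag}(1,N,N)$ shows that $\|e^{t\mathcal{M}}\|\le KNe^{KtN}$ on a joint eigenspace. The coefficients of $u$ carry a factor $e^{-t\Lambda-\delta\lambda^2}$ with $\delta>0$. So the eigenfunction expansions converge in $C^\infty$ for $t>0$, and up to $t=0$ if $u$ is regular. The approximations of Remark \ref{approx} remain valid for the same reason.

\begin{theorem}\label{sphere}
If $n=1$ and $\Ric\ge4$, every admissible solution satisfies
\[
\xi^2+|\sigma|^2\le u^2 .
\]
Equality holds everywhere for the Gaussian regularizations of the heat kernel of $\mathbf{SU}(2)$. If it holds at one point for one admissible solution, then $\Ric\equiv4$, so that $\M$ is locally isomorphic to $\mathbf{SU}(2)$.
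\end{theorem}

\begin{proof}
By Lemma \ref{commutation} and the definition of $\mathcal{M}$,
\[
(\partial_t-\Lc)\xi=-4\,\dv\sigma-8\xi,\qquad(\partial_t-\Lc+\Ric)\sigma=4\nabla\xi .
\]
We equip $\mathbb{R}\oplus\Hc$ with the metric connection given, for horizontal $V$, by
\[
\tilde\nabla_V(\xi,\sigma)=\left(V\xi-2\langle\sigma,V\rangle,\ \nabla_V\sigma+2\xi V\right).
\]
Its horizontal Laplacian is
\[
\tilde\Lc(\xi,\sigma)=(\Lc\xi-4\,\dv\sigma-8\xi,\ \Lc\sigma+4\nabla\xi-4\sigma).
\]
So $\Xi=(\xi,\sigma)$ solves $(\partial_t-\tilde\Lc)\Xi=(0,-(\Ric-4)\sigma)$. The computation (\ref{chain}) now gives
\begin{equation}\label{square2}
(\partial_t-\Lc)\left(u-\frac{|\Xi|^2}{u}\right)=2u\left|\tilde\nabla\frac{\Xi}{u}\right|^2+\frac2u(\Ric-4)(\sigma,\sigma)\ge0.
\end{equation}
For a regular solution, $u-|\Xi|^2/u$ vanishes at $t=0$. The inequality follows from the maximum principle and Remark \ref{approx}.

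If equality holds at one point, Bony's principle shows that both terms on the right of (\ref{square2}) vanish at that time. Then $\Xi/u$ is a parallel unit section and $(\Ric-4)\sigma=0$. The field $\sigma$ cannot vanish on an open set, since $\nabla(\sigma/u)=-2(\xi/u)I$ would force $\xi=0$ there as well. Thus $\Ric\equiv4$.

Finally, let $\M=\mathbf{SU}(2)$, which fibers over the sphere of radius $1/2$. Let $r$ be the distance, in the base, from the projection of a point $y$. The section $\Xi_y=(\cos2r,\frac12\nabla\cos2r)$ is parallel and has length one. So for a regular solution $u=P_tf$, the function $\langle\Xi,\Xi_y\rangle$ solves the heat equation and equals $P_t(f\cos2r)$. Let $f$ tend to the measure $\gamma*\delta_y$, which is carried by $\{r=0\}$. In the limit $\langle\Xi,\Xi_y\rangle=u$, and therefore $|\Xi|=u$.
\end{proof}

\section{Optimal bounds for the heat kernel}

From now on we assume $\Ric\ge0$. By Theorem \ref{main}, $E\ge0$.

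\subsection{L\'evy's law as a factor}

\begin{theorem}\label{factor}
Let $u$ be admissible, and let $j=\min(n,2)$.
\begin{itemize}
\item For $0<s<t$, we have $u(t)\ge\kappa_{s,t}^{*n}*u(s)$.
\item The function $v_t=S_t^ju(t)$ is non-negative, and $u(t)=\nu_t^{*j}*v_t$.
\item If $n\le2$, then $\partial_tv_t\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Integrating (\ref{Ederiv}), we get for $0\le i\le j$
\begin{equation}\label{duhamel}
S_t^iu(t)=S_t^{i-n}S_s^nu(s)+\int_s^t\left(S_\tau S_t^{-1}\right)^{n-i}S_\tau^{\,i-2}E(\tau)\,d\tau .
\end{equation}
The integrand is non-negative, because it is obtained from $E(\tau)$ by convolving $n-i$ times with $\kappa_{\tau,t}$ and $2-i$ times with $\nu_\tau$. The case $i=0$ is the first point.

For the second point, take $i=j$ and a regular solution. The first term on the right of (\ref{duhamel}) is $O(s^n)$. We let $s\to0$ and use Remark \ref{approx}. The third point is (\ref{Ederiv}) itself.
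\end{proof}

By (\ref{gaveau}), $2t\nu_t$ is the law of L\'evy's area for a planar Brownian loop \cite{Levy}. Here Brownian motion is generated by the Laplacian, and the area is computed with the form $x\,dy-y\,dx$. The second point of the theorem thus has the following meaning.

\begin{corollary}
Let $N$ be a complete K\"ahler manifold of complex dimension $n\le2$, with $\Ric\ge0$. Assume that its K\"ahler form is $\frac12d\eta$ for some one-form $\eta$. Let $X$ be a Brownian motion on $N$, and set $\mathcal{A}_t=\int_0^t\eta\circ dX$. Then, for almost every $y$, the function
\[
\lambda\longmapsto\left(\frac{\sinh2t\lambda}{2t\lambda}\right)^n\mathbb{E}\left[e^{i\lambda\mathcal{A}_t}\mid X_t=y\right]
\]
is a characteristic function. In other words, given $X_t=y$, the variable $\mathcal{A}_t$ is distributed as the area of a Brownian loop in $\mathbb{C}^n$ plus an independent variable.
\end{corollary}

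\begin{proof}
The manifold $N\times\mathbb{R}$, with $\Hc=\ker(dz-\eta)$, is complete and Sasakian. The diffusion generated by $\Lc$ is $(X_t,\mathcal{A}_t)$. We apply Theorem \ref{factor} to its kernel, on the fiber over $y$. It shows that the product of the above function with $\hat\gamma(\lambda)$ is a characteristic function. Let $\hat\gamma\to1$ and use L\'evy's continuity theorem.
\end{proof}

\begin{corollary}
In every dimension, every heat flow satisfies $|Z\ln u|\le\dfrac{\pi}{2t}$.
\end{corollary}

\begin{proof}
An admissible solution is the convolution of $\nu_t$ with a non-negative function, and $|\nu_t'|\le\frac{\pi}{2t}\nu_t$. Let the variance of $\gamma$ tend to $0$.
\end{proof}

\begin{remark}
The constant is optimal in every dimension. Indeed, on the vertical axis of $\mathbb{H}^n$ the kernel is $(2\pi)^{-n}\nu_t^{*n}$, which has exponential moments of every order less than $\pi/2t$.
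\end{remark}

\subsection{Monotonicity in time}

We set $\Psi(s)=s\,\mathrm{artanh}\,s$, with $\Psi(\pm1)=+\infty$. This function is even and convex on $[-1,1]$, and $\Psi(s)\ge s^2$.

\begin{theorem}\label{monotone}
Let $u$ be a heat flow. If $n\le2$, then $t^{n+1}u(t,x)$ is non-decreasing in $t$. If $n=1$, we have more precisely
\begin{equation}\label{vertical}
\partial_t\ln u\ge\frac2t\,\Psi\left(\frac{2t}{\pi}Z\ln u\right)-\frac2t .
\end{equation}
For the heat kernel of $\mathbb{H}^1$, equality holds along the whole vertical axis.
\end{theorem}

\begin{proof}
It is enough to treat admissible solutions, and then to let the variance tend to $0$. We have $t^{n+1}\nu_t^{*n}(z)=\nu_1^{*n}(z/t)$. This is non-decreasing in $t$, since $\nu_1^{*n}$ is even and log-concave. As $v_t$ is non-negative and non-decreasing, so is $t^{n+1}u=(t^{n+1}\nu_t^{*n})*v_t$.

Let now $n=1$, and put $\theta(z)=\tanh(\pi z/4t)$. Then
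\[
\nu_t'=-\frac{\pi}{2t}\,\theta\,\nu_t,\qquad\partial_t\nu_t=\frac2t\left(\Psi(\theta)-1\right)\nu_t .
\]
This gives the equality case. In general, $Zu=\nu_t'*v_t$ and $\partial_tu\ge(\partial_t\nu_t)*v_t$. So (\ref{vertical}) is Jensen's inequality for the probability measure $u(t,x)^{-1}\nu_t(z)v_t(\phi_{-z}x)\,dz$.
\end{proof}

\subsection{The Li-Yau inequality with the optimal constant}

We now take $n=1$, and add the horizontal gradient to (\ref{vertical}) without changing the term $2/t$.

\begin{theorem}\label{optimal}
There is a universal constant $A>0$ with the following property. On every complete Sasakian three-manifold with $\Ric\ge0$, every heat flow satisfies
\[
\partial_t\ln u\ge A\,\Gamma(\ln u)+\frac{4}{\pi^2}\,t\,(Z\ln u)^2-\frac2t .
\]
\end{theorem}

The constant $2$ cannot be lowered, since the kernel of $\mathbb{H}^1$ equals $1/32t^2$ on the diagonal.

In the proof, $k$ and $K$ denote positive universal constants that may change from line to line. We write $d=d(x,y)$ for the Carnot-Carath\'eodory distance, and $V(y,r)$ for the volume of a ball. We need the following non-sharp consequences of (\ref{BGLY}). The first two are from \cite{BBG}, and the last two are Theorem A(e) and Lemma 4.5 of \cite{BY}:
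\begin{gather}
V(y,2r)\le KV(y,r),\qquad
\frac{k\,e^{-Kd^2/t}}{V(y,\sqrt t)}\le p_t(x,y)\le\frac{K\,e^{-kd^2/t}}{V(y,\sqrt t)},\label{gauss}\\
|\nabla_xp_t(x,y)|\le\frac{K\,e^{-kd^2/t}}{\sqrt t\,V(y,\sqrt t)},\qquad
t\,\partial_t\ln p_t(x,y)\ge k\frac{d^2}{t}-K.\label{far}
\end{gather}

We start with an analogue of Glaeser's inequality \cite{Gla} for non-negative functions.

\begin{lemma}\label{glaeser}
If $G\ge0$ is smooth, and $G$ and $\Lc G$ are bounded, then $\Gamma(G)\le K\|\Lc G\|_\infty\,G$.
\end{lemma}

\begin{proof}
By (\ref{gauss}) and (\ref{far}), $|\nabla_xp_\tau|\le K\tau^{-1/2}p_{\ell\tau}$ for a universal $\ell$. We differentiate the identity $G=P_\tau G-\int_0^\tau P_s\Lc G\,ds$ and obtain
\[
|\nabla G|\le\frac{K}{\sqrt\tau}P_{\ell\tau}G+K\sqrt\tau\,\|\Lc G\|_\infty\le\frac{K}{\sqrt\tau}\,G+K\sqrt\tau\,\|\Lc G\|_\infty .
\]
It remains to optimize over $\tau>0$.
\end{proof}

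The next lemma is the main step. It shows that the gradient is small wherever Theorem \ref{monotone} is nearly an equality.

\begin{lemma}\label{near}
For all $x,y\in\M$, at time $t=1$,
\[
|\nabla_xp_t(x,y)|^2\le\frac{K}{V(y,1)}\left(\partial_tp_t+2p_t\right)(x,y).
\]
\end{lemma}

\begin{proof}
We prove this for $u=\gamma*p_t(\cdot,y)$, with $K$ independent of $\gamma$, and then let the variance tend to $0$. Put $M_0=1/V(y,1)$ and $\mathcal{D}=(\partial_tu+2u)(1,\cdot)$.

By Theorem \ref{monotone}, $t^2P_tf$ is non-decreasing for every bounded $f\ge0$. Applied to $\|f\|_\infty\pm f$, this gives $\|\Lc P_tf\|_\infty\le\frac4t\|f\|_\infty$ for every bounded $f$. Together with (\ref{gauss}) and the semigroup property, we get
\begin{equation}\label{bounds}
\|u(s)\|_\infty+\|\Lc u(s)\|_\infty\le KM_0,\qquad\tfrac14\le s\le1.
\end{equation}

We next bound $\mathcal{D}$ from below. Let $\psi(z)=-z\nu_1'(z)\ge0$. We differentiate $t^2u=\nu_1(\cdot/t)*v_t$ at $t=1$. Since $v_{1/4}\ge0$ and $\partial_\tau v_\tau=\nu_\tau*E(\tau)\ge0$, we find
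\[
\mathcal{D}\ge\psi*v_1\ge\int_{1/4}^1\psi*\nu_\tau*E(\tau)\,d\tau .
\]
Outside $[-1,1]$ we have $\psi\ge k\nu_1$, and $\ln\nu_1$ is Lipschitz. So $\nu_1\le K\psi*\mathbf{1}_{[-2,2]}$. For $\frac14\le\tau\le1$, we also have
\[
\mathbf{1}_{[-2,2]}\le K\nu_\tau,\qquad \mathbf{1}_{[-2,2]}*\nu_\tau\le K\nu_\tau.
\]
Hence $\nu_1+\nu_1*\nu_\tau\le K\psi*\nu_\tau$, and
\begin{equation}\label{deficit}
\int_{1/4}^1(\nu_1+\nu_1*\nu_\tau)*E(\tau)\,d\tau\le K\mathcal{D}.
\end{equation}

Fix $x$. By (\ref{deficit}), there is $s\in[\frac14,\frac12]$ such that $(\nu_1*E(s))(x)\le K\mathcal{D}(x)$. Using (\ref{duhamel}), we split
\[
u(1)=G+\kappa_{s,1}*u(s),\qquad G=\int_s^1\nu_1*\nu_\tau*E(\tau)\,d\tau\ge0 .
\]
By (\ref{bounds}), $G=u(1)-\kappa_{s,1}*u(s)$ is bounded and $\|\Lc G\|_\infty\le KM_0$. By (\ref{deficit}), $G\le K\mathcal{D}$. Lemma \ref{glaeser} then gives
\[
\Gamma(G)(x)\le KM_0\mathcal{D}(x).
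\]

For the second term we invert the definition of $m$:
\[
\nabla(\kappa_{s,1}*u(s))=S_1^{-1}(C_s-JZS_s)\,m(s).
\]
The kernels of $S_1^{-1}C_s$ and $S_1^{-1}ZS_s$ are the real and imaginary parts of $\nu_1(z+2is)$. For $s\le\frac12$, we have $|\nu_1(z+2is)|\le2\nu_1(z)$. So, by Theorem \ref{main} and the Cauchy-Schwarz inequality, at the point $x$,
\[
|\nabla(\kappa_{s,1}*u(s))|^2\le16\,(\nu_1*|m(s)|)^2\le16\,(\nu_1*u(s))\,(\nu_1*E(s))\le KM_0\mathcal{D}.
\]
Adding the two estimates finishes the proof.
\end{proof}

\noindent\textit{Proof of Theorem \ref{optimal}.}
We claim that every heat flow satisfies
\begin{equation}\label{horizontal}
\Gamma(u)\le Ku\left(\partial_tu+\frac2tu\right).
\end{equation}
By the Cauchy-Schwarz inequality, it suffices to prove this for the kernel. We may assume $t=1$. Indeed, dividing the horizontal metric by $t$ and multiplying $Z$ by $t$ preserves our assumptions, and changes $\Lc$ into $t\Lc$.

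If $\partial_t\ln p_t(x,y)\ge0$, then (\ref{BGLY}) gives
\[
\Gamma(\ln p_t)\le4\,\partial_t\ln p_t+16\le8\,(\partial_t\ln p_t+2).
\]
Otherwise, (\ref{far}) shows that $d(x,y)\le K$. Then $1/V(y,1)\le Kp_1(x,y)$ by (\ref{gauss}), and Lemma \ref{near} applies. This proves (\ref{horizontal}).

On the other hand, (\ref{vertical}) implies $\partial_t\ln u+\frac2t\ge\frac{8}{\pi^2}t(Z\ln u)^2$. The theorem is the average of this inequality and (\ref{horizontal}).
\hfill$\Box$

\

Integration along a geodesic gives the Harnack inequality with the optimal exponent.

\begin{corollary}
Under the assumptions of Theorem \ref{optimal}, for $0<s<t$ and $x,y\in\M$,
\[
u(s,x)\le u(t,y)\left(\frac ts\right)^2\exp\left(\frac{d(x,y)^2}{4A(t-s)}\right).
\]
\end{corollary}

\begin{remark}
In dimension five, convex combinations of Theorem \ref{monotone} and (\ref{BGLY}) give a Li-Yau inequality with any time constant $C>3$, and $3$ is a lower bound for $C$. For $n\ge3$, the operator $S_t^{n-2}$ in (\ref{Ederiv}) does not preserve positivity, and our proof of the monotonicity of $t^{n+1}u$ breaks down. We do not know whether this monotonicity remains true. Neither do we know the best value of $A$ in Theorem \ref{optimal}.
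\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AT} M. Arnaudon, A. Thalmaier, Li-Yau type gradient estimates and Harnack inequalities by stochastic analysis, Adv. Stud. Pure Math. 57 (2010).

\bibitem{BBBC} D. Bakry, F. Baudoin, M. Bonnefont, D. Chafa\"i, On gradient bounds for the heat kernel on the Heisenberg group, J. Funct. Anal. 255 (2008).

\bibitem{BBBQ} D. Bakry, F. Baudoin, M. Bonnefont, B. Qian, Subelliptic Li-Yau estimates on three dimensional model spaces, arXiv:0806.2547.

\bibitem{BB} F. Baudoin, M. Bonnefont, The subelliptic heat kernel on $\mathbf{SU}(2)$: representations, asymptotics and gradient bounds, Math. Z. 263 (2009).

\bibitem{BBG} F. Baudoin, M. Bonnefont, N. Garofalo, A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincar\'e inequality, Math. Ann. 358 (2014).

\bibitem{BG} F. Baudoin, N. Garofalo, Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries, J. Eur. Math. Soc. 19 (2017).

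\bibitem{BY} F. Baudoin, G. Yang, Li-Yau inequalities on Dirichlet spaces, arXiv:2612.09973.

\bibitem{Bis} J.-M. Bismut, \textit{Large deviations and the Malliavin calculus}, Birkh\"auser, 1984.

\bibitem{Bony} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, Ann. Inst. Fourier 19 (1969).

\bibitem{CY} H.-D. Cao, S.-T. Yau, Gradient estimates, Harnack inequalities and estimates for heat kernels of the sum of squares of vector fields, Math. Z. 211 (1992).

\bibitem{Gal} S. Gallot, \'Equations diff\'erentielles caract\'eristiques de la sph\`ere, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem{Gav} B. Gaveau, Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents, Acta Math. 139 (1977).

\bibitem{Gla} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, Ann. Inst. Fourier 13 (1963).

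\bibitem{Lee} P. W. Y. Lee, Differential Harnack inequalities for a family of sub-elliptic diffusion equations on Sasakian manifolds, arXiv:1302.3315.

\bibitem{Levy} P. L\'evy, Wiener's random function, and other Laplacian random functions, Proc. Second Berkeley Symposium (1951).

\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986).

\bibitem{Ni} L. Ni, The entropy formula for linear heat equation, J. Geom. Anal. 14 (2004).

\end{thebibliography}
}

\end{document}
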